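\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\title[Bounded conjugacy rank in locally compact groups]{Bounded conjugacy rank and lattices in arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\rkb}{\mathrm{rk}_{BC}}
\newcommand{\rke}{\mathrm{rk}_{Eu}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\Aut}{Aut}
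\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
Duchesne, Tucker-Drob, and Wesolek proved that the bounded conjugacy rank of a sigma compact totally disconnected locally compact group is shared by its closed cocompact subgroups and its closed subgroups of finite covolume. We extend the rank to all locally compact groups and compute exactly how it changes on passing to such a subgroup: it increases by the dimension of an explicit subquotient of a Lie algebra. This gives a sharp bound for the difference between the ranks of two lattices in the same group. We then introduce a companion rank for discrete groups, the Euclidean rank, and prove that it is a lattice invariant with no hypothesis on the ambient locally compact group.
\end{abstract}
\maketitle

\section{Introduction}

A quantity attached to discrete groups is a \textbf{lattice invariant} if it takes the same value on any two lattices of the same locally compact group. In \cite{DTW}, Duchesne, Tucker-Drob, and Wesolek attach to each totally disconnected locally compact (t.d.l.c.) group $G$ a number $\rkb(G)$, its bounded conjugacy rank. For a finitely generated discrete group, this is the supremum of the ranks of the free abelian subgroups of the FC-center. Their main theorem says that $\rkb(H)=\rkb(G)$ when $G$ is a sigma compact t.d.l.c.\ group and $H$ is a closed subgroup which is cocompact or of finite covolume. So $\rkb$ behaves as a lattice invariant within that class of ambient groups.

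They also show by an example \cite[\S5.4]{DTW} that the theorem cannot hold as stated for all locally compact groups. Two questions remain. How does the rank behave in general? Can it be modified into a true lattice invariant? We answer both.

\subsection{Statement of results}
We say \textbf{bounded} for relatively compact. A subgroup is \textbf{cofinite} if it is closed and either cocompact or of finite covolume. For maps $f,f'$ from a set into a locally compact group $G$, we write $f\sim f'$, or $f(x)\sim f'(x)$, if the set of all $f(x)^{-1}f'(x)$ is bounded.

Let $E$ be a finite dimensional real vector space. A map $\phi:E\to G$ is a \textbf{quasi-flat} if it is bounded on bounded sets and $\phi(v)\phi(w)\sim\phi(v+w)$ on $E\times E$. It is \textbf{nondegenerate} if it is unbounded on every line through $0$. It is \textbf{thin on $G$} if
\[
\BC_G(\phi)\defeq\{g\in G\mid \{\phi(v)^{-1}g\phi(v)\}_{v\in E}\text{ is bounded}\}
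\]
is an open subgroup of finite index.

\begin{defn}\label{def:rank}
The \textbf{bounded conjugacy rank} $\rkb(G)$ of a locally compact group $G$ is the supremum of $\dim E$ over all nondegenerate quasi-flats $E\to G$ that are thin on $G$.
\end{defn}

For t.d.l.c.\ groups, and in particular for discrete groups, this is the rank of \cite{DTW}; see Corollary~\ref{cor:agree}. That paper uses subgroups in place of quasi-flats, and Example~\ref{ex:subgroups} shows why subgroups do not suffice in general.

The identity component $G^\circ$ has a largest compact normal subgroup, and the quotient by it is a Lie group. Let $\fg$ be the Lie algebra of this quotient, with the adjoint action of $G$. For $H\leq G$, put
\[
\FC_\fg(H)\defeq\{X\in\fg\mid \Ad(H)X\text{ is finite}\}.
\]

\begin{thm}\label{thm:formula}
Let $G$ be any locally compact group, and let $H$ be a closed subgroup which is cocompact or of finite covolume. Then
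\[
\rkb(H)=\rkb(G)+\dim\big(\FC_\fg(H)/\FC_\fg(G)\big).
\]
\end{thm}

When $G$ is totally disconnected, $\fg=0$, and we recover \cite[Theorem 4.4]{DTW} without sigma compactness. To bound the correction term in general, let $\fv\subseteq\fg$ be the space of vectors with bounded $G$-orbit, let $\fz$ be the center of $\fg$, and set $d(G)\defeq\dim \fv/(\fv\cap\fz)$.

\begin{cor}\label{cor:bound}
If $H$ is cofinite in a locally compact group $G$, then
\[
\rkb(G)\leq\rkb(H)\leq\rkb(G)+d(G).
\]
In particular, having infinite bounded conjugacy rank is a lattice invariant. Moreover, $\rkb(H)=\rkb(G)$ whenever $G^\circ$ is compact, nilpotent, or a semisimple Lie group.
\end{cor}

The bound is sharp, even for lattices. For every $d\geq2$, Example~\ref{ex:sharp} gives a Lie group $G$ with $d(G)=d$ whose lattices have exactly the ranks $0,1,\dots,d-2$, and $d$.

Theorem~\ref{thm:formula} says that rank is lost only when a finite orbit is spread out into an infinite bounded one. This suggests counting bounded orbits from the start. Suppose that a discrete group $\Gamma$ commensurates a finitely generated free abelian subgroup $A$. Conjugation then gives a linear action of $\Gamma$ on $A_\Rb\defeq A\otimes\Rb$, and we let $A_\Rb^b$ be the space of vectors with bounded orbit.

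\begin{defn}
The \textbf{Euclidean rank} $\rke(\Gamma)$ of a discrete group $\Gamma$ is the supremum of $\dim A_\Rb^b$, taken over all finite index subgroups $\Gamma'\leq\Gamma$ and all finitely generated free abelian subgroups $A\leq\Gamma'$ commensurated by $\Gamma'$.
\end{defn}

If one replaces bounded orbits by finite orbits in this definition, the result is $\rkb(\Gamma)$; see Remark~\ref{rmk:compare}.

\begin{thm}\label{thm:euclid}
If $\Gamma$ and $\Delta$ are lattices in the same locally compact group, then $\rke(\Gamma)=\rke(\Delta)$.
\end{thm}

The lattices need not be cocompact or finitely generated. We define $\rke$ only for discrete groups, and we do not decide whether it extends to a quantity preserved by all cofinite inclusions.

The role of irrational rotations is already visible in \cite[\S5.4]{DTW} and in the groups of Leary and Minasyan \cite{LM}. Commensurated abelian subgroups are related to the Euclidean factor of a CAT(0) space by Caprace and Monod \cite{CM}, which explains our terminology, and to model geometries of finitely generated groups by Margolis \cite{Ma}. Le Boudec \cite{LB} transfers finitely generated nilpotent normal subgroups between finitely generated cocompact lattices of a t.d.l.c.\ group. Our proofs use the key lemma of \cite{DTW} for the quotient $G/G^\circ$. The treatment of $G^\circ$ is in the spirit of the work of Tits \cite{Ti} and of Greenleaf and Moskowitz \cite{GM} on bounded orbits of automorphisms.

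\section{Preliminaries}

Locally compact groups are Hausdorff, and invariant measures are Radon. For $A\leq G$, we write $\BC_G(A)$ for the group of elements whose set of $A$-conjugates is bounded. Numbered references to \cite{DTW} follow its October 2018 version.

\subsection{Generalities on locally compact groups}
We use the first two parts of the next lemma without comment.

\begin{lem}\label{lem:cofinite}
Let $H$ be cofinite in a locally compact group $G$.
\begin{enumerate}
\item If $H\leq L\leq G$ with $L$ closed, then $H$ is cofinite in $L$ and $L$ is cofinite in $G$. Open finite index subgroups of $H$ are cofinite in $G$.
\item If $O\leq G$ is open, then $H\cap O$ is cofinite in $O$. If $H$ is open, then it has finite index.
\item There is a compact set $K$ with $G=KHK$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for cocompact subgroups and is \cite[Lemma 1.6]{Ra} for finite covolume. Part (2) holds because $O$-orbits in $G/H$ are open and closed, and an invariant measure has full support. Part (3) is clear if $H$ is cocompact. Otherwise, choose a compact symmetric $K$ whose image in $G/H$ has more than half the total measure. Then $gKH$ meets $KH$ for every $g\in G$.
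\end{proof}

The following lemma is a form of Furstenberg's argument for Borel density \cite{Fu}; compare \cite{GM}.

\begin{lem}\label{lem:vectors}
Let $G$ act continuously and linearly on a finite dimensional real vector space, and let $H$ be cofinite in $G$. Every vector with bounded $H$-orbit has bounded $G$-orbit.
\end{lem}

\begin{proof}
The cocompact case is clear, so let $\mu$ be an invariant probability measure on $G/H$. Suppose that $B\defeq\overline{Hx}$ is compact. We may assume that $Gx$ spans the space. If $Gx$ is unbounded, there are $g_i\in G$ with $\|g_i\|\to\infty$ and $g_i/\|g_i\|\to T\neq0$. Put $f(gH)\defeq\max_{y\in B}\|gy\|$. The open set $\Omega\defeq\{gH\mid TgB\neq\{0\}\}$ is nonempty, and $f(g_iz)\to\infty$ for $z\in\Omega$. By Fatou's lemma and invariance, $0<\mu(\Omega)\leq\mu(\{f>r\})$ for every $r$. This is absurd.
\end{proof}

\subsection{Willis theory}
Let $D$ be a t.d.l.c.\ group. The \textbf{scale} $s(a)$ of $a\in D$ is the minimum of $|U:U\cap a^{-1}Ua|$ over compact open subgroups $U$. A subgroup $A$ is \textbf{flat} if a single $U$ attains the minimum for all $a\in A$. If in addition $s=1$ on $A$, then $A$ normalizes $U$.

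\begin{thm}\label{thm:willis}
Let $A$ be a subgroup of a t.d.l.c.\ group $D$.
\begin{enumerate}
\item \textup{(Shalom--Willis, \cite[Theorems 4.9 and 4.13]{SW})} If $A$ has a compact normal subgroup with finitely generated abelian quotient, then $A$ is flat.
\item \textup{(Willis, \cite[\S6]{Wi})} If $A$ is finitely generated abelian, there are finitely many homomorphisms $\chi_j:A\to\Zb$ and constants $c_j>0$ such that $\log s(a)+\log s(a^{-1})=\sum_jc_j|\chi_j(a)|$ for all $a\in A$.
\item \textup{(\cite[Proposition 2.10, Corollary 3.2, Lemma 3.3]{DTW})} If $A$ is flat, then $\BC_D(A)$ is closed. If moreover $D$ is sigma compact and $\BC_D(A)$ is cofinite, then $s=1$ on $A$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:uniscalar}
Suppose that $A\leq D$ has a compact normal subgroup with finitely generated abelian quotient. If the closure of $\BC_D(A)$ is cofinite in $D$, then $A$ normalizes a compact open subgroup of $D$.
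\end{cor}

\begin{proof}
The group $A$ is flat, so $\BC_D(A)$ is closed. Choose a compactly generated open subgroup $D_0$ containing $A$. Then $A$ is flat in $D_0$, and $\BC_{D_0}(A)=D_0\cap\BC_D(A)$ is cofinite in $D_0$. Apply Theorem~\ref{thm:willis}(3) to $D_0$.
\end{proof}

\subsection{The identity component}
A locally compact group $O$ is \textbf{almost connected} if $O/O^\circ$ is compact. By the solution of Hilbert's fifth problem \cite{MZ}, such a group has a largest compact normal subgroup $W(O)$, and $O/W(O)$ is a Lie group. We call $G$ \textbf{reduced} if $W(G^\circ)$ is trivial. The group $G/W(G^\circ)$ is always reduced. For reduced $G$, the algebra $\fg$ is the Lie algebra of $G^\circ$, and we let $\fb\subseteq\fg$ be the space of vectors with bounded $G^\circ$-orbit. Thus $\fv\subseteq\fb$.

\begin{lem}\label{lem:reduced}
Let $G$ be reduced.
\begin{enumerate}
\item If $O\leq G$ is open and almost connected and $U\defeq W(O)$, then $G^\circ U$ is open and is the direct product $G^\circ\times U$. Moreover, $G$ commensurates $U$.
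\item The space $\fb$ is an abelian ideal, and $\exp$ maps it isomorphically onto a closed subgroup of $G^\circ$.
\item There is a $G$-invariant subspace $\fb'$ with $\fb=\fz\oplus\fb'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $U\cap G^\circ=1$, so the normal subgroups $U$ and $G^\circ$ of $O$ commute. The group $G^\circ U/U$ is the identity component of the Lie group $O/U$, so it is open. If $U'$ is a conjugate of $U$, then $U\cap(G^\circ\times U')$ is open in $U$. Its projection to $G^\circ$ is compact and central, hence trivial. So $U\cap U'$ is open in $U$.

(2) The space $\fb$ is an ideal carrying a $G^\circ$-invariant inner product. Hence $[\fb,\fb]$ is a compact semisimple ideal. It integrates to a compact normal subgroup, so it vanishes, and $\fb$ is abelian because it is reductive. The closure of $\exp\fb$ is a connected abelian normal subgroup. Its maximal torus is normal in $G^\circ$ and so trivial. This closure is therefore a vector group, and the claim follows.

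(3) The group $G^\circ$ acts orthogonally on $\fb$ with fixed space $\fz$. Let $\fb'$ be the span of the vectors $\Ad(g)X-X$ with $g\in G^\circ$ and $X\in\fb$.
\end{proof}

Let $N$ be the nilradical of $G^\circ$. For reduced $G$ it is simply connected, since its maximal torus is normal. It contains $\exp\fb$, and it centralizes $\fb$, since it acts there both unipotently and with bounded orbits. The next result is needed only for Theorem~\ref{thm:euclid}.

\begin{thm}[Mostow, {\cite[Lemma 3.9]{Mo}}; see also \cite{Ge}]\label{thm:mostow}
Let $\Gamma$ be a lattice in a connected Lie group $G$ with no nontrivial compact normal subgroup, and let $N$ be the nilradical. Then $\Gamma\cap N$ is a cocompact lattice in $N$, and $\Gamma N/N$ is a lattice in $G/N$.
\end{thm}

\section{Quasi-flats}

Quasi-flats are quasi-homomorphisms in the sense of Ulam. Note that $f\sim f'$ implies $hf\sim hf'$ for any map $h$. For a quasi-flat $\phi:E\to G$, we have
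\[
\BC_G(\phi)=\{g\in G\mid g\phi\sim\phi\}.
\]
So $\BC_G(\phi)$ is a subgroup which depends only on the $\sim$-class of $\phi$. It contains $\phi(E)$, because $\phi(w)\phi(v)\sim\phi(v+w)\sim\phi(v)$ for fixed $w$. Since $\phi(v)^{-1}\sim\phi(-v)$, one may also define it using the conjugates $\phi(v)g\phi(v)^{-1}$. The set $\phi(E)$ lies in a compactly generated subgroup, namely the one generated by the image of a ball and the elements $\phi(v+w)^{-1}\phi(v)\phi(w)$.

If $\phi$ takes values in a vector space, Hyers' limit $\lambda(v)\defeq\lim_n2^{-n}\phi(2^nv)$ defines the unique linear map with $\lambda\sim\phi$. We call $\lambda$ the \textbf{linear part} of $\phi$. For $\phi$ with values in $\Zb^m$, we say that $\phi$ is \textbf{full} if $\lambda(E)$ lies in no proper rational subspace of $\Rb^m$. Equivalently, $\phi(E)$ is not covered by finitely many cosets of a subgroup of infinite index.

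\begin{lem}\label{lem:basic}
Let $\phi:E\to L$ be a quasi-flat in a locally compact group with $\BC_L(\phi)=L$.
\begin{enumerate}
\item For compact $C\subseteq L$, the sets $\bigcup_v\phi(v)^{-1}C\phi(v)$ and $\bigcup_v\phi(v)C\phi(v)^{-1}$ are bounded.
\item Every map $\psi:E\to L$ with $\psi\sim\phi$ is a quasi-flat.
\item If $H$ is cofinite in $L$, there is $\psi\sim\phi$ with values in $H$.
\item Given a finite partition of $E$, there are a piece $P$ and a map $\psi\sim\phi$ with values in $\phi(P)\phi(P)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing to an open subgroup containing $C$ and $\phi(E)$, we may assume that $L$ is compactly generated. Let $(K_n)$ be a sequence of compact sets such that every compact set lies in one of them. The closed sets $F_n\defeq\bigcap_v\phi(v)K_n\phi(v)^{-1}$ cover $L$, so some $F_n$ has interior by Baire's theorem. Finitely many translates of this $F_n$ cover $C$, and so the first set is bounded. The second is bounded because $\phi(v)^{-1}\sim\phi(-v)$.

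(2) By (1), $\psi(v)\psi(w)\sim\phi(v)\phi(w)\sim\phi(v+w)\sim\psi(v+w)$.

(3) Write $\phi(v)=k(v)\psi(v)k'(v)$ as in Lemma~\ref{lem:cofinite}(3). By (1), $\psi(v)\sim k(v)^{-1}\phi(v)\sim\phi(v)$.

(4) Some piece $P$ has positive mass for an invariant mean on the abstract abelian group $E$. A maximal family of disjoint translates $f+P$ is then finite. Hence each $v$ can be written as $f+p-q$, with $p,q\in P$ and $f$ in a fixed finite set. Put $\psi(v)\defeq\phi(p)\phi(q)^{-1}$. Then $\psi(v)\sim\phi(v-f)\sim\phi(v)$.
\end{proof}

In a totally disconnected group, quasi-flats can be straightened. The second step of the proof uses a pigeonhole argument familiar from quasi-homomorphisms with discrete targets; compare \cite{FK}.

\begin{prop}\label{prop:straight}
Let $\phi:E\to L$ be a quasi-flat in a t.d.l.c.\ group with $\BC_L(\phi)=L$. There are a compact open subgroup $U$, a subgroup $A$ containing and normalizing $U$, and a quasi-flat $\psi:E\to A$ such that
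\begin{enumerate}
\item $\psi\sim\phi$,
\item $A/U\cong\Zb^m$ for some $m$, and $\psi$ is full modulo $U$, and
\item $\BC_L(A)=L$.
\end{enumerate}
If $L$ is discrete, one can take $U$ trivial.
\end{prop}

\begin{proof}
We change $\phi$ three times within its $\sim$-class, using Lemma~\ref{lem:basic}(2) each time.

Fix a Haar measure $\mu$ and a compact open subgroup $U_0$, taken trivial if $L$ is discrete. The groups $U_v\defeq\phi(v)^{-1}U_0\phi(v)$ and $\phi(v)U_0\phi(v)^{-1}$ all lie in one compact set $C$. The product of their measures is $\mu(U_0)^2$, so $\mu(U_v)\geq\epsilon$ for some $\epsilon>0$. Consider the closure of $\{U_v\}$ in the compact space of closed subsets of $C$ with the Vietoris topology. Each member $V$ of this closure is a compact subgroup, and $\mu(V)\geq\epsilon$ by outer regularity. So $V$ is open, and the closed subsets of $V$ form a neighborhood of $V$. By compactness, there are compact open subgroups $V_1,\dots,V_r$ such that each $U_v$ lies in some $V_{i(v)}$.

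The groups $\phi(v)V_{i(v)}\phi(v)^{-1}$ contain $U_0$ and lie in a fixed compact set, so there are only finitely many of them. Partition $E$ according to $i(v)$ and this group. If $p$ and $q$ lie in a piece on which the group is $U$, then $\phi(p)\phi(q)^{-1}$ normalizes $U$. By Lemma~\ref{lem:basic}(4), we may thus assume that $\phi(E)$ normalizes a compact open subgroup $U$, which is trivial if $L$ is discrete.

The image of $\phi$ in the discrete group $N_L(U)/U$ generates a group with a finite generating set $S$. Modulo $U$, the tuple $(\phi(v)^{-1}s\phi(v))_{s\in S}$ takes finitely many values. If it agrees at $p$ and $q$, then $\phi(p)\phi(q)^{-1}$ commutes with $S$ modulo $U$. By Lemma~\ref{lem:basic}(4) again, we may assume that $\phi(E)$ generates an abelian group modulo $U$.

This group is finitely generated, so it is the product of a finite group and some $\Zb^k$. Let $R\subseteq\Rb^k$ be the smallest rational subspace containing the image of the linear part of $\phi$, and let $A$ be the preimage of $R\cap\Zb^k$ in $N_L(U)$. A last bounded change gives $\psi:E\to A$ satisfying (1) and (2).

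For (3), let $A/U$ act by conjugation on the double coset space $U\backslash L/U$. For $g\in L$, the elements $\psi(v)^{-1}g\psi(v)$ meet finitely many double cosets. So the image of $\psi$ in $A/U$ is covered by finitely many cosets of the stabilizer of $UgU$. By fullness, this stabilizer has finite index. Hence $g\in\BC_L(A)$.
\end{proof}

Recall the definition in \cite{DTW}. A compactly generated closed subgroup $A$ of a t.d.l.c.\ group $G$ is thin if it normalizes a compact open subgroup and $\BC_G(A)$ is open of finite index. By \cite[Lemma 3.5]{DTW}, its regionally compact radical is then compact and open in $A$, with quotient virtually $\Zb^m$ for some $m$. The rank of $G$ is defined there as the supremum of these $m$.

\begin{cor}\label{cor:agree}
For t.d.l.c.\ groups, Definition~\ref{def:rank} agrees with the definition in \cite{DTW}.
\end{cor}

\begin{proof}
Given $A$ and $m$ as above, compose the coordinatewise integer part $\Rb^m\to\Zb^m$ with a set-theoretic lift $\Zb^m\to A$. This is a nondegenerate quasi-flat $\phi$, and $\BC_G(\phi)\supseteq\BC_G(A)$. Conversely, given a nondegenerate thin quasi-flat $\phi:E\to G$, apply Proposition~\ref{prop:straight} to $L\defeq\BC_G(\phi)$. The resulting subgroup $A$ is thin, with regionally compact radical $U$. The linear part $E\to\Rb^m$ is injective by nondegeneracy, so $m\geq\dim E$.
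\end{proof}

We also need a linear version of straightening.

\begin{lem}\label{lem:linear}
Let $\fg$ be a finite dimensional real Lie algebra, let $\Pi\leq\Aut(\fg)$, and let $\alpha:E\to\Aut(\fg)$ be a quasi-flat with $\alpha(E)\subseteq\Pi\subseteq\BC_{\Aut(\fg)}(\alpha)$. There is a linear map $\delta$ from $E$ to the derivations of $\fg$ such that $\alpha(v)\sim e^{\delta(v)}$, and each $\delta(v)$ has real eigenvalues and commutes with $\Pi$.
\end{lem}

\begin{proof}
The linear span $\mathcal A$ of $\Pi$ is a subalgebra of $\mathrm{End}(\fg)$, and $P\defeq\mathcal A\cap\Aut(\fg)$ is a real algebraic group. Conjugation gives an algebraic homomorphism $P\to GL(\mathcal A)$, whose kernel $Z$ is central in $P$. It induces a homeomorphism from $P/Z$ onto a closed subgroup.

By linearity, the elements $\alpha(v)^{\pm1}$ act on $\mathcal A$ with bounded orbits. Therefore $\BC_P(\alpha)=P$, and $\alpha$ is bounded modulo $Z$. So $\alpha\sim z$ for some map $z:E\to Z$, which is a quasi-flat by Lemma~\ref{lem:basic}(2).

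By the real Jordan decomposition, the abelian real algebraic group $Z$ is the product of a compact group and a vector group $\exp\mathfrak s$. Here $\mathfrak s$ is a subspace of the Lie algebra of $Z$ whose elements have real eigenvalues. Let $\delta$ be the linear part of the $\mathfrak s$-component of $z$.
\end{proof}

\section{Bounded conjugacy rank}

\subsection{Extending thin quasi-flats}
A quasi-flat which is thin on a cofinite subgroup need not be thin on the whole group. We show that it becomes thin after a correction by elements of $\exp\fb$.

\begin{lem}\label{lem:inner}
Let $G$ be a reduced connected Lie group, let $H$ be cofinite in $G$, and let $\delta$ be a derivation of $\fg$ with real eigenvalues which commutes with $\Ad(H)$. Suppose that there are automorphisms $\alpha_t$ of $G$, for $t\in\Rb$, such that
\begin{enumerate}
\item the elements $\kappa_t\defeq d\alpha_t\circ e^{-t\delta}$ are bounded in $\Aut(\fg)$, and
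\item $\{\alpha_t(h)\}_{t\in\Rb}$ is bounded for each $h\in H$.
\end{enumerate}
Then $\delta=\ad X$ for some $X\in\fb$.
\end{lem}

\begin{proof}
Let $\tilde G$ be the universal cover and $\tilde H$ the preimage of $H$, which is cofinite in $\tilde G$. We identify $\Aut(\fg)$ with $\Aut(\tilde G)$ and write $\beta_t\defeq e^{t\delta}$.

We first show that $\beta_t$ fixes each $h\in\tilde H$. Since $\delta$ commutes with $\Ad(h)$, we have $\Ad(\beta_t(h))=\Ad(h)$. The path $h^{-1}\beta_t(h)$ therefore lies in the identity component of the center. By Lemma~\ref{lem:reduced}(2), we may write $\beta_t(h)=h\exp(x_t)$ for a unique smooth path $x_t$ in $\fz$. The lift of $\alpha_t$ sends $h$ to $\kappa_t(h)\exp(\kappa_tx_t)$. Projecting to $G$ and using (1) and (2), we see that $\exp(\kappa_tx_t)$ is bounded in $G$. So $x_t$ is bounded, again by Lemma~\ref{lem:reduced}(2).

On the other hand, $x_{s+t}=x_s+e^{s\delta}x_t$, so $\dot x_s=e^{s\delta}\dot x_0$. The coordinates of $x_t$ are thus exponential polynomials with real exponents. Such a function is constant if it is bounded on $\Rb$. Hence $x_t=0$.

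Now define $c:\tilde G\to\fg$ by $c(g)\defeq\frac{d}{dt}\big|_{t=0}\beta_t(g)g^{-1}$. Then $c(gg')=c(g)+\Ad(g)c(g')$, the derivative of $c$ at the identity is $\delta$, and $c$ vanishes on $\tilde H$. The formula
\[
g\cdot(Y,r)\defeq(\Ad(g)Y+rc(g),r)
\]
defines a representation of $\tilde G$ on $\fg\oplus\Rb$ in which $\tilde H$ fixes $(0,1)$. By Lemma~\ref{lem:vectors}, the orbit of $(0,1)$ is bounded, so $\tilde G$ acts on its span through a bounded group. Averaging over the closure of that group gives a fixed vector $(X,1)$. Thus $c(g)=X-\Ad(g)X$. As $c$ is bounded, $X\in\fb$, and differentiating gives $\delta=\ad X$.
\end{proof}

\begin{prop}\label{prop:up}
Let $H$ be cofinite in a reduced group $G$, and let $\phi:E\to H$ be a quasi-flat with $\BC_H(\phi)=H$. There is a linear map $\ell:E\to\fb'$, with values fixed by $\Ad(H)$, such that $\Ad\phi(v)\sim e^{\ad\ell(v)}$ and
\[
\phi'(v)\defeq\exp(-\ell(v))\phi(v)
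\]
is a quasi-flat which is thin on $G$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:straight} to the image of $\phi$ in $H/H^\circ$, and let $A$ be the image in $D\defeq G/G^\circ$ of the resulting subgroup. Then $\BC_D(A)$ contains the image of $H$, whose closure is cofinite in $D$. By Corollary~\ref{cor:uniscalar}, $A$ normalizes a compact open subgroup of $D$. Let $O$ and $\hat A$ be the preimages in $G$ of this subgroup and of $A$. The group $\hat A$ normalizes $U\defeq W(O)$, and $\phi(E)\subseteq\hat AK$ for some compact set $K$. Hence $U\leq\BC_G(\phi)$.

Let $H_0$ be the projection to $G^\circ$ of $H\cap(G^\circ\times U)$. It is cofinite in $G^\circ$. Since $H_0\subseteq HU$, we have $H_0\leq\BC_G(\phi)$ and $\Ad(H_0)\leq\Ad(H)$.

Lemma~\ref{lem:linear}, with $\Pi=\Ad(H)$, gives a linear map $\delta$ with $\Ad\phi(v)\sim e^{\delta(v)}$. Fix $v$, and let $\alpha_t$ be conjugation by $\phi(-tv)^{-1}$ on $G^\circ$. The hypotheses of Lemma~\ref{lem:inner} hold for $G^\circ$, $H_0$, and $\delta(v)$. So $\delta(v)=\ad\ell(v)$ for a unique $\ell(v)\in\fb'$. By uniqueness, $\ell$ is linear and its values are fixed by $\Ad(H)$.

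The elements $\exp\ell(v)$ commute with $H$, with $U$, and with each other. So $\phi'$ is a quasi-flat, and $\BC_G(\phi')$ contains $H$ and $U$. Furthermore, $\Ad\phi'(E)$ is bounded in $\Aut(\fg)$, so $\BC_G(\phi')$ contains $\exp\fg$ and hence $G^\circ$. Thus $\BC_G(\phi')$ is open and cofinite, and it has finite index.
\end{proof}

\subsection{The rank formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
A quotient map with compact kernel is proper. Quasi-flats can thus be pushed forward and lifted along it, and this preserves nondegeneracy and thinness. Dividing $G$ by $W(G^\circ)$ and $H$ by $H\cap W(G^\circ)$, we may assume that $G$ is reduced.

Write $F_G\defeq\FC_\fg(G)$ and $F_H\defeq\FC_\fg(H)$, and let $n\defeq\dim F_H/F_G$. By Lemma~\ref{lem:vectors}, $F_G\subseteq F_H\subseteq\fv\subseteq\fb$. These spaces are finite dimensional, so $G$ acts on $F_G$, and $H$ acts on $F_H$, through a finite group.

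Let $\phi:E\to H$ be nondegenerate and thin on $H$. Proposition~\ref{prop:up}, applied to the cofinite subgroup $\BC_H(\phi)$, gives $\ell:E\to F_H$ and a quasi-flat $\phi'$ which is thin on $G$. The subspace $E'\defeq\ell^{-1}(F_G)$ has codimension at most $n$. As $\phi(v)=\exp(\ell(v))\phi'(v)$, every element of $\BC_G(\phi')$ which fixes $F_G$ pointwise lies in $\BC_G(\phi|_{E'})$. So $\phi|_{E'}$ is thin on $G$. We conclude that $\rkb(H)\leq\rkb(G)+n$.

Conversely, let $\phi:E\to G$ be nondegenerate and thin on $G$. Put $G_1\defeq\BC_G(\phi)$, and let $L$ be the pointwise stabilizer of $F_H$ in $G_1$. The group $H_1\defeq H\cap L$ is open of finite index in $H$, so it is cofinite in both $G_1$ and $L$. By Lemma~\ref{lem:basic}, we may assume that $\phi$ takes values in $H_1$.

Choose a complement $F$ of $F_G$ in $F_H$. Since $G^\circ\leq G_1$ and $\fb$ is abelian, $\exp F$ is a central subgroup of $L$. Therefore
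\[
\Phi:E\oplus F\to L,\qquad \Phi(v,X)\defeq\exp(X)\phi(v),
\]
is a quasi-flat with $\BC_L(\Phi)=L$.

We check that $\Phi$ is nondegenerate. If $\Phi(tv,tX)$ is bounded for $t\in\Rb$, then $\phi(tv)\sim\exp(-tX)$. For each $g\in G_1$, it follows that
\[
\exp(tX)g\exp(-tX)=\exp\big(t(X-\Ad(g)X)\big)g
\]
is bounded, and so $\Ad(g)X=X$ by Lemma~\ref{lem:reduced}(2). Hence $X\in F\cap F_G=0$, and then $v=0$.

By Lemma~\ref{lem:basic}, there is a quasi-flat $\Psi\sim\Phi$ with values in $H_1$. It is nondegenerate and thin on $H$. We conclude that $\rkb(H)\geq\rkb(G)+n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
We keep the notation above. The stabilizer of a vector in $F_H\cap\fz$ is open by Lemma~\ref{lem:reduced}(1), and it is cofinite. So it has finite index, and $F_H\cap\fz\subseteq F_G$. Since $F_H\subseteq\fv$, we get $n\leq d(G)$. Finally, $d(G)=0$ in each of the listed cases: $\fg=0$ if $G^\circ$ is compact, $\fb=\fz$ if it is nilpotent, and $\fb=0$ if it is semisimple.
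\end{proof}

\section{Euclidean rank}

\subsection{Commensurated abelian subgroups}

\begin{rmk}\label{rmk:compare}
By \cite[Proposition 4.5]{DTW}, $\rkb(\Gamma)$ is the supremum of the ranks of finitely generated free abelian subgroups $A$ such that $\BC_\Gamma(A)$ has finite index. An element lies in $\BC_\Gamma(A)$ exactly when it commensurates $A$ and acts trivially on $A_\Rb$. For any commensurated $A$, the vectors of $A_\Rb$ with finite orbit form a rational subspace, which is fixed by a finite index subgroup. So counting finite orbits in the definition of $\rke$ gives $\rkb$. In particular, $\rkb(\Gamma)\leq\rke(\Gamma)$.
\end{rmk}

From now on, the domain $E$ of a quasi-flat $\phi$ in $G$ carries an inner product. We put
\[
N_G(\phi)\defeq\{g\in G\mid g\phi\sim\phi\circ T\text{ for some }T\in O(E)\}.
\]
This is a subgroup containing $\BC_G(\phi)$.

\begin{lem}\label{lem:comm}
Let $\Gamma$ be discrete, let $B\leq\Gamma$ be finitely generated free abelian, and let $\psi:E\to B$ be a full quasi-flat with linear part $\lambda$. If $N_\Gamma(\psi)=\Gamma$, then $\Gamma$ commensurates $B$ and $\lambda(E)\subseteq B_\Rb^b$.
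\end{lem}

\begin{proof}
Given $\gamma\in\Gamma$, choose $T\in O(E)$ with $\gamma\psi(v)\gamma^{-1}\sim\psi(Tv)$. The set $\psi(E)$ is covered by finitely many left cosets of $\gamma B\gamma^{-1}$, and hence of $B\cap\gamma B\gamma^{-1}$. By fullness, the latter group has finite index in $B$. As this holds for all $\gamma$, the group $B$ is commensurated. After a bounded change, $\psi$ takes values in $B\cap\gamma^{-1}B\gamma$. Comparing linear parts gives $\gamma\lambda(v)=\lambda(Tv)$, so the orbit of $\lambda(v)$ is bounded.
\end{proof}

\subsection{Lattice invariance}
We express the Euclidean rank of a lattice in terms of the ambient group alone.

\begin{defn}
A quasi-flat $\phi:E\to G$ in a reduced group is \textbf{transverse} if $\BC_G(\phi)$ is open, $N_G(\phi)$ has finite index, and there are no $v\in E\setminus\{0\}$ and $X\in\fv$ with $\phi(tv)\sim\exp(tX)$ for $t\in\Rb$. Let $\tau(G)$ be the supremum of $\dim E$ over all transverse quasi-flats.
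\end{defn}

\begin{prop}\label{prop:lower}
If $\Gamma$ is a lattice in a reduced group $G$, then $\rke(\Gamma)\geq\dim\fv+\tau(G)$.
\end{prop}

\begin{proof}
Let $\phi:E\to G$ be transverse, and put $L\defeq\BC_G(\phi)$ and $\Gamma'\defeq\Gamma\cap N_G(\phi)$. Choose an almost connected open subgroup $O\leq L$, and let $U\defeq W(O)$.

The group $\Gamma\cap L$ is a lattice in $L$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:straight}, there is a full quasi-flat $\psi_1\sim\phi$ with values in a finitely generated free abelian group $B_1\leq\Gamma\cap L$ such that $\Gamma\cap L\leq\BC_\Gamma(B_1)$.

The group $\Gamma\cap(G^\circ\times U)$ projects onto a lattice of $G^\circ$. So Theorem~\ref{thm:mostow} shows that $\Gamma\cap(N\times U)$ is cocompact in $N\times U$. The subgroup $\exp\fv$ is central in $N\times U$. As before, we obtain a full quasi-flat $\psi_2\sim\exp|_\fv$ with values in a finitely generated free abelian group $B_2\leq\Gamma\cap(N\times U)$.

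Give $\fv$ a $G$-invariant inner product, so that $N_G(\exp|_\fv)=G$. By Lemma~\ref{lem:comm}, $\Gamma'$ commensurates $B_1$ and $B_2$, and the linear parts $\lambda_1$ and $\lambda_2$ take values in vectors with bounded $\Gamma'$-orbit.

Since $B_2\leq\Gamma\cap L$, each of the finitely many generators of $B_2$ centralizes a finite index subgroup of $B_1$. Shrinking $B_1$ and changing $\psi_1$ by a bounded amount, we may assume that $B_1$ and $B_2$ commute. Then $B\defeq B_1B_2$ is finitely generated abelian and commensurated by $\Gamma'$. The map
\[
E\oplus\fv\to B\otimes\Rb,\qquad (v,X)\mapsto\lambda_1(v)+\lambda_2(X),
\]
takes values in vectors with bounded orbit. If $(v,X)$ is in its kernel, then
\[
\phi(tv)\sim\psi_1(tv)\sim\psi_2(-tX)\sim\exp(-tX).
\]
So $v=0$ by transversality, and then $X=0$. A free abelian subgroup of finite index in $B$ now shows that $\rke(\Gamma)\geq\dim E+\dim\fv$.
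\end{proof}

\begin{prop}\label{prop:upper}
If $\Gamma$ is a lattice in a reduced group $G$, then $\rke(\Gamma)\leq\dim\fv+\tau(G)$.
\end{prop}

\begin{proof}
A finite index subgroup of $\Gamma$ is again a lattice. So it suffices to bound the dimension of $E\defeq A_\Rb^b$, where $A\leq\Gamma$ is finitely generated, free abelian, and commensurated by $\Gamma$. Fix a $\Gamma$-invariant inner product on $E$. Recall that for an orthogonal action, the orthogonal complement of the fixed space is spanned by the vectors $\gamma v-v$ with $v$ in that complement.

\emph{Step 1: we may assume that $A$ normalizes an almost connected open subgroup of $G$.}
For $a\in A$, let $\nu(a)\defeq\log s(a)+\log s(a^{-1})$, with the scale computed in $G/G^\circ$. By Theorem~\ref{thm:willis}(2), $\nu$ extends to a seminorm $\sum_jc_j|\chi_j|$ on $A_\Rb$, whose kernel $R$ is a rational subspace. The scale is invariant under conjugation, so this seminorm is $\Gamma$-invariant. Its unit ball in $A_\Rb/R$ is a polytope. Hence some finite index subgroup $\Gamma'\leq\Gamma$ acts trivially on $A_\Rb/R$.

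It follows that $R$ contains $\gamma v-v$ for all $\gamma\in\Gamma'$ and $v\in A_\Rb$. It also contains the fixed space of $\Gamma'$. Indeed, that space is rational, and if $a\in A$ lies in it, then $\Gamma'\leq\BC_G(\langle a\rangle)$, so $\nu(a)=0$ by Corollary~\ref{cor:uniscalar}. Therefore $E\subseteq R$. We replace $A$ by $A\cap R$, which is commensurated and gives the same space $E$. The image of $A$ in $G/G^\circ$ is now flat with scale $1$. So $A$ normalizes an almost connected open subgroup $O$ of $G$, and it normalizes $U\defeq W(O)$.

Fix a map $\phi:A_\Rb\to A$ at bounded distance from the identity map. It is a nondegenerate quasi-flat, and
\begin{equation}\label{eq:equiv}
\gamma\phi(v)\sim\phi(\gamma v)\qquad\text{for each }\gamma\in\Gamma.
\end{equation}
The group $\Gamma_1\defeq\Gamma\cap(G^\circ\times U)$ is commensurated by $\Gamma$. So the space $E_1\subseteq E$ of vectors with finite $\Gamma_1$-orbit is $\Gamma$-invariant, as is its orthogonal complement $E_0$ in $E$.

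\emph{Step 2: for each $v\in E_0$, there is $X\in\fv$ with $\phi(tv)\sim\exp(tX)$.}
Put $A_1\defeq A\cap\Gamma_1$ and $A_2\defeq A\cap(N\times U)$. Since $A$ normalizes $\Gamma_1$, the commutator $\gamma a\gamma^{-1}a^{-1}$ lies in $A_1$ for $\gamma\in\Gamma_1$ and $a\in A\cap\gamma^{-1}A\gamma$. So $\Gamma_1$ acts trivially on $A_\Rb/(A_1)_\Rb$.

We claim that $\Gamma_1$ also acts trivially on $(A_1)_\Rb/(A_2)_\Rb$. The group $Q\defeq G^\circ/N$ has reductive Lie algebra. By Theorem~\ref{thm:mostow}, the image $\bar\Gamma_1$ of $\Gamma_1$ in $Q$ is a lattice, and it commensurates the image $\bar A_1\cong A_1/A_2$ of $A_1$. Let $K$ be the largest compact connected semisimple normal subgroup of $Q$. Then $S\defeq Q/Z(Q)K$ is an adjoint semisimple group without compact factors, and the image of $\bar\Gamma_1$ in $S$ is Zariski dense by the Borel density theorem \cite{Fu}. The Lie algebra of the Zariski closure of the image of $\bar A_1$ is abelian and $\bar\Gamma_1$-invariant, so it vanishes. Thus a finite index subgroup of $\bar A_1$ lies in $Z(Q)K$. The commutators of its elements with $\gamma\in\bar\Gamma_1$ lie in the finite set $K\cap\bar\Gamma_1$. The linear map $\gamma-1$ on $\bar A_1\otimes\Rb$ is therefore bounded on a lattice, and so it is zero. This proves the claim.

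As $E_0$ is spanned by the vectors $\gamma v-v$ with $\gamma\in\Gamma_1$ and $v\in E_0$, we obtain first $E_0\subseteq(A_1)_\Rb$ and then $E_0\subseteq(A_2)_\Rb$.

For $a\in A_2$, let $\ell_0(a)$ be the logarithm of the $N$-component of $a$. These vectors commute, and $\ell_0$ extends to a linear map $(A_2)_\Rb\to\fg$ with $\phi(v)\sim\exp\ell_0(v)$. Since $G$ commensurates $U$, the space $(A_2)_\Rb$ is $\Gamma$-invariant and $\ell_0$ is $\Gamma$-equivariant. So the vectors of $\ell_0(E_0)$ have bounded $\Gamma$-orbits, and they lie in $\fv$ by Lemma~\ref{lem:vectors}.

\emph{Step 3: correcting $\phi$ on $E_1$.}
The group $AG^\circ U$ is open and reduced, and it contains the lattice $A\Gamma_1$. Let $H$ be the subgroup of $A\Gamma_1$ acting trivially on $E_1$. It has finite index and contains $A$. By \eqref{eq:equiv}, Proposition~\ref{prop:up} applies to $\phi|_{E_1}$ and $H\leq AG^\circ U$. We obtain a linear map $\ell:E_1\to\fb'$ and a quasi-flat $\phi'(v)=\exp(-\ell(v))\phi(v)$ on $E_1$ such that $\BC_G(\phi')$ is open.

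For $\gamma\in\Gamma$ and $v\in E_1$, we have
\[
e^{t\ad\ell(\gamma v)}\sim\Ad\phi(t\gamma v)\sim\Ad(\gamma)e^{t\ad\ell(v)}\sim e^{t\ad(\Ad(\gamma)\ell(v))}.
\]
For $X,Y\in\fb'$, the function $e^{-t\ad X}e^{t\ad Y}=1+t\ad(Y-X)$ is bounded only if $X=Y$. Hence $\ell$ is $\Gamma$-equivariant. Lemma~\ref{lem:vectors} now gives $\ell(E_1)\subseteq\fv$, and \eqref{eq:equiv} gives
\begin{equation}\label{eq:equiv2}
\gamma\phi'(v)=\exp(-\ell(\gamma v))\,\gamma\phi(v)\sim\phi'(\gamma v).
\end{equation}

\emph{Step 4: a transverse quasi-flat.}
Let $E_*$ be the set of $v\in E$ for which there is $X_v\in\fv$ with $\phi(tv)\sim\exp(tX_v)$. The vector $X_v$ is unique by Lemma~\ref{lem:reduced}(2). By \eqref{eq:equiv}, $E_*$ is $\Gamma$-invariant and $X_{\gamma v}=\Ad(\gamma)X_v$. In particular, $A$ fixes every $X_v$. For $v,w\in E_*$, we deduce that
\[
\phi(t(v+w))\sim\phi(tv)\exp(tX_w)=\exp(tX_w)\phi(tv)\sim\exp(t(X_v+X_w)).
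\]
So $E_*$ is a subspace and $v\mapsto X_v$ is linear. This map is injective because $\phi$ is nondegenerate. Thus $\dim E_*\leq\dim\fv$.

Let $E_2$ be the orthogonal complement of $E_*$ in $E$. Step 2 gives $E_0\subseteq E_*$, so $E_2\subseteq E_1$. We claim that $\phi'|_{E_2}$ is transverse. The group $\BC_G(\phi'|_{E_2})$ is open. By \eqref{eq:equiv2}, the open group $N_G(\phi'|_{E_2})$ contains $\Gamma$, so it has finite index. Finally, suppose that $\phi'(tv)\sim\exp(tX)$ with $v\in E_2$ and $X\in\fv$. Then $\phi(tv)\sim\exp(t(\ell(v)+X))$, so $v\in E_*\cap E_2=0$.

We conclude that $\dim E=\dim E_*+\dim E_2\leq\dim\fv+\tau(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
A finitely generated finite-by-abelian group is virtually free abelian, so $\rke$ is unchanged on dividing by a finite normal subgroup. A lattice of $G$ maps with finite kernel onto a lattice of $G/W(G^\circ)$. We may therefore assume that $G$ is reduced. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, every lattice of $G$ has Euclidean rank $\dim\fv+\tau(G)$.
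\end{proof}

\section{Examples}

\subsection{Lattices of different ranks}\label{ex:sharp}
This example shows that Corollary~\ref{cor:bound} is sharp. For $k\geq2$, put
\[
M_k\defeq\Rb^k\rtimes SO(k),\qquad S_k\defeq\Rb^k\rtimes SO(k-1,1),
\]
and consider the quadratic forms
\[
p_k\defeq x_1^2+\dots+x_{k-1}^2-2x_k^2,\qquad q_k\defeq x_1^2+\dots+x_{k-1}^2+\sqrt2\,x_k^2.
\]
Let $\mathcal O\defeq\Zb[\sqrt2]$. By the theorem of Borel and Harish-Chandra \cite{BHC}, $\Sigma_k\defeq\Zb^k\rtimes SO(p_k,\Zb)$ is a finitely generated lattice in $S_k$. Likewise, the two real embeddings of $\mathcal O$ make $\Lambda_k\defeq\mathcal O^k\rtimes SO(q_k,\mathcal O)$ a finitely generated lattice in $M_k\times S_k$. For $k=2$, this uses that both forms are anisotropic.

The group $SO(k-1,1)$ has no nonzero bounded orbit in $\Rb^k$. By Lemma~\ref{lem:vectors}, $SO(p_k,\Zb)$ and $SO(q_k,\mathcal O)$ have no nonzero finite orbit in $\Zb^k$ and $\mathcal O^k$, respectively. It follows that $\Sigma_k$ and $\Lambda_k$ have trivial FC-center. The fixed space of a subgroup of $SO(q_k,\mathcal O)$ is defined over $\Qb(\sqrt2)$. So $\Lambda_k$ also has no nonzero finite orbit under conjugation on the translations of $M_k$.

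Fix $d\geq2$ and let $G\defeq M_d\times S_2\times\dots\times S_d$. This group is reduced, $\fz=0$, and $\fv=\Rb^d$ is the space of translations of $M_d$. Thus $d(G)=d$ and $\FC_\fg(G)=0$. Since $\Rb^{d-k}\times M_k$ has finite covolume in $M_d$, the groups
\[
\Gamma_0\defeq\Zb^d\times\prod_{j}\Sigma_j
\qquad\text{and}\qquad
\Gamma_k\defeq\Zb^{d-k}\times\Lambda_k\times\prod_{j\neq k}\Sigma_j\quad(2\leq k\leq d)
\]
are lattices in $G$, and $\dim\FC_\fg(\Gamma_k)=d-k$. The group $\Gamma_d$ is finitely generated with trivial FC-center, so $\rkb(\Gamma_d)=0$ by \cite[Proposition 4.5]{DTW}. Theorem~\ref{thm:formula} now gives $\rkb(G)=0$ and $\rkb(\Gamma_k)=d-k$.

No lattice $\Gamma$ of $G$ has rank $d-1$. Otherwise the orthogonal complement of $\FC_\fg(\Gamma)$ in $\fv$ would be an invariant line, and orbits on such a line are finite. The ranks of lattices of $G$ are therefore exactly $0,1,\dots,d-2$, and $d$. By Theorem~\ref{thm:euclid}, all these lattices have the same Euclidean rank.

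\subsection{Quasi-flats versus subgroups}\label{ex:subgroups}
Let $G\defeq\Rb\rtimes\Rb^2$, where $(s,t)$ acts by multiplication by $e^s$. Let $\Lambda$ be a lattice of $\Rb^2$ which meets $\{0\}\times\Rb$ trivially, and put $H\defeq\Rb\rtimes\Lambda$. Then $H$ is cocompact in $G$ and $d(G)=0$. The center of $G$ is a copy of $\Rb$, so Theorem~\ref{thm:formula} gives $\rkb(H)=\rkb(G)\geq1$.

However, no nontrivial subgroup $A\leq H$ has $\BC_H(A)$ of finite index. If $A$ contains an element outside the normal subgroup $\Rb$, then $\BC_H(A)$ meets $\Rb$ trivially. If $A$ contains a nontrivial element of $\Rb$, then $\BC_H(A)\leq\Rb$. So Theorem~\ref{thm:formula} would be false if the rank were defined using subgroups.

\end{document}
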